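\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pf}{\textsc{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{The optimal density condition for uniqueness in the Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a bound $\|\rho(t)\|_{L^p}\le C\Theta(p)$ on the macroscopic density, with $\Theta$ nondecreasing, guarantees uniqueness for the three-dimensional Vlasov-Poisson system if and only if $\int^\infty dp/\sqrt{p\,\Theta(p)}=\infty$. The counterexamples are bounded and unforced, and exist for both signs of the interaction. We also show that only one of the two solutions has to obey the bound: the other may exceed it by a factor $p^{3/2}$. A solution with bounded density is unique among all solutions with $\|\rho(t)\|_{L^p}\le Cp^3$.
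\end{abstract}

\section{Introduction}

We study the Cauchy problem for the Vlasov-Poisson system (VP) in $\R^3$,
\begin{gather}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad f|_{t=0}=f^0,\label{vp1}\\
E=\gamma\,K*\rho,\qquad \rho=\int f\,dv,\qquad K(x)=\frac{x}{4\pi|x|^3}.\label{vp2}
\end{gather}
The interaction is repulsive for $\gamma=1$ and attractive for $\gamma=-1$. A \emph{solution} on $[0,T]$ is a weak-$*$ continuous family of nonnegative measures $f(t)$ on $\R^6$ such that
\begin{itemize}
\item[-] $\rho(t)$ is bounded in $L^1\cap L^4(\R^3)$, so that $E$ is bounded and continuous,
\item[-] (\ref{vp1}, \ref{vp2}) hold in the sense of distributions.
\end{itemize}
A \emph{growth function} is any nondecreasing $\Theta:[1,\infty)\to[1,\infty)$. A solution is \emph{of class $\Theta$} if, for some constant $C$,
\[
\|\rho(t)\|_{L^p}\le C\,\Theta(p)\qquad\text{for all }p\ge1,\ t\in[0,T].
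\]
Loeper's theorem \cite{Lo} is uniqueness in the class $\Theta=1$. We prove two theorems.

\begin{theo}\label{main1}
Let $f$ and $\tilde f$ be solutions of classes $\Theta$ and $\tilde\Theta$ with the same initial datum. Then $f=\tilde f$, provided that
\begin{equation}\label{two}
\int_1^\infty\frac{dp}{\big(p\,\Theta(p)+\Theta(p)^{1/3}\tilde\Theta(p)^{2/3}\big)^{1/2}}=\infty .
\end{equation}
\end{theo}

\begin{theo}\label{main2}
Let $\gamma=\pm1$, $T>0$, and let $\Theta$ be a growth function with
\begin{equation}\label{conv}
\int_1^\infty\frac{dp}{\sqrt{p\,\Theta(p)}}<\infty .
\end{equation}
Then some nonnegative $f^0\in L^1\cap L^\infty(\R^6)$ has two distinct solutions of class $\Theta$ on $[0,T]$. Both are bounded, and both satisfy $(\int|v|^mf(t))^{1/m}\le C\Theta(m)^{1/3}$ for all $m\ge1$ and $t\in[0,T]$.
\end{theo}

\begin{cor}\label{cor}
For every growth function $\Theta$, the following are equivalent.
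\begin{itemize}
\item[(a)] $\int_1^\infty dp/\sqrt{p\,\Theta(p)}=\infty$.
\item[(b)] Every datum has at most one solution of class $\Theta$.
\item[(c)] A solution of class $\Theta$ is the only solution of class $p^{3/2}\Theta(p)$ with its datum.
\item[(d)] Every $f^0\in L^1\cap L^\infty$ with $\sup_{m\ge1}\Theta(m)^{-1/3}(\int|v|^mf^0)^{1/m}<\infty$ has at most one bounded solution.
\end{itemize}
\end{cor}

\textsc{Remark 1.} No regularity of $\Theta$ is assumed. For $\Theta(p)=p\log^\beta(e+p)$, uniqueness holds exactly when $\beta\le2$.

\textsc{Remark 2.} Taking $\Theta=1$ in Theorem \ref{main1}, a solution with bounded density is unique in the class $p^3$, although uniqueness fails in that class in general. Condition (\ref{two}) is necessary and sufficient when $\Theta\le\tilde\Theta\le p^{3/2}\Theta$. We do not know whether it is optimal for larger $\tilde\Theta$, and in particular whether the exponent $3$ can be raised.

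\bigskip

After the criteria of Lions and Perthame \cite{LP}, Robert \cite{Ro} and Loeper \cite{Lo}, Miot \cite{Mi} reached $\Theta(p)=p$ by using that the characteristics solve a second order equation; see also \cite{HM}. Crippa, Inversi, Saffirio and Stefani \cite{CISS} then proved uniqueness under a second order Osgood condition, for Lagrangian solutions with finite first moments and under a concavity assumption. The implication (a)$\Rightarrow$(b) is thus essentially theirs. These results put the same restriction on both densities. Weak-strong uniqueness is known in dimension one \cite{Ha}, and when one distribution function has some regularity \cite{LS}.

On the negative side, Iacobelli \cite{Ia} treated a forced equation in dimension one. The closest work is that of Huang, Wu and Xiong \cite{HWX}. For bounded data whose velocity moments satisfy $(\int|v|^mf^0)^{1/m}\le Cm^a$, they prove uniqueness of finite energy solutions if $a\le1/3$, and give counterexamples for each $a>1/3$. This yields nonuniqueness in the classes $\Theta(p)=p^b$, $b>1$. Theorem \ref{main2} settles the whole range between the Osgood condition and these powers. A dichotomy in a similar spirit, for special data of the two-dimensional Euler equations, appears in \cite{HQSZ}.

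The proof of Theorem \ref{main1} measures the distance between solutions in $W_\infty$, as Hauray and Jabin \cite{HJ} did for particle approximations. The general plan for Theorem \ref{main2} is that of \cite{HWX}: fast beams amplify a displacement of a slow cloud, the dipole field of this cloud displaces a larger one, and one passes to the limit in the number of stages. To reach the exact threshold, the amplification must run at the largest possible rate $\sqrt{p\,\Theta(p)}$, up to a constant. We achieve this with a fixed number of iterations of a map akin to Chirikov's standard map \cite{Ch}, whose parameter is exponentially large in $p$. The proof below does not rely on any result of \cite{HWX}.

\section{Preliminary results on Coulomb fields and characteristics}

For a function $\mu$ on $\R^3$ and $\delta>0$, set
\[
\cI_\delta[\mu](x)=\int\frac{|\mu(y)|}{(|x-y|+\delta)^3}\,dy .
\]

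\begin{lemme}\label{comp}
Let the densities $\rho,\tilde\rho$ be the marginals of a finite nonnegative measure carried by $\{|y-\tilde y|\le\delta\}$. Let $|x-\tilde x|\le\delta$, and put $m=\int_{B(x,4\delta)}\rho$, so that $m\le C\delta^3\cI_\delta[\rho](x)$. For every $r>0$,
\[
|K*\rho(x)-K*\tilde\rho(\tilde x)|\le C\delta\,\cI_\delta[\rho](x)+\frac m{r^2}+\int_{|y|\le r}\frac{\rho(x+y)+\tilde\rho(\tilde x+y)}{|y|^2}\,dy .
\]
If $\rho,\tilde\rho\le P$, the left side is at most $C\delta\,\cI_\delta[\rho](x)+CP^{2/3}m^{1/3}$.
\end{lemme}

\pf We integrate $K(x-y)-K(\tilde x-\tilde y)$ against the given measure. Where $|x-y|\ge4\delta$, the mean value theorem gives the first term. The remaining pairs have mass at most $m$. For them we bound the two kernels separately, according to whether the argument is longer or shorter than $r$. The last claim follows by optimizing in $r$. \epf

For Lipschitz $\mu$, the kernel $\nabla K$ having zero mean on spheres, we also have the classical bound
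\begin{equation}\label{grad}
|\nabla (K*\mu)(x)|\le C\big(\delta\Lip\mu+\cI_\delta[\mu](x)\big).
\end{equation}

\begin{lemme}\label{free}
On a subinterval of $[0,1]$, suppose that $|\ddot\Delta-G|\le\Gamma|\Delta|$ with $\int\Gamma\le\eta\le1/2$. Let $\Delta^0$ solve $\ddot\Delta^0=G$ with the same Cauchy data at $t_0$. Then
\[
|\dot\Delta-\dot\Delta^0|(t)\le2\eta\sup_{[t_0,t]}|\Delta^0|,\qquad|\Delta-\Delta^0|(t)\le2\eta|t-t_0|\sup_{[t_0,t]}|\Delta^0| .
\]
\end{lemme}

\pf Integrating twice gives $\sup|\Delta|\le\sup|\Delta^0|+\eta\sup|\Delta|$. Insert this in the same integrals. \epf

Finally we recall the superposition principle, see \cite{AC}.

\begin{theo}\label{super}
Let $(\mu_t)_{t\in[0,T]}$ be a narrowly continuous family of finite nonnegative measures on $\R^d$ solving $\partial_t\mu+\nabla\cdot(b\mu)=0$, where $b$ is Borel and $|b(t,z)|\le C(1+|z|)$. Then there is a nonnegative measure on the integral curves of $b$ whose marginal at each time $t$ is $\mu_t$.
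\end{theo}

It applies to every solution of (VP), with $b=(v,E)$. Indeed, a cutoff argument shows that the mass is conserved, which gives narrow continuity.

\section{Proof of Theorem \ref{main1}}

Replacing $\tilde\Theta$ by $\max(\Theta,\tilde\Theta)$ does not affect (\ref{two}), so we assume $\Theta\le\tilde\Theta$. Put $\Lambda(p)=p\Theta(p)+\Theta(p)^{1/3}\tilde\Theta(p)^{2/3}$. Call an integer $k\ge6$ \emph{good} if $\tilde\Theta(k)\le e^k$. Since $\Lambda$ is monotone, and $\Lambda(k)^{-1/2}\le e^{-k/3}$ for the other $k\ge6$,
\begin{equation}\label{good}
\sum_{k\text{ good}}\Lambda(k)^{-1/2}=\infty .
\end{equation}

\subsection{Estimate of the force along coupled trajectories}

Apply Theorem \ref{super} to $f$ and $\tilde f$. Disintegrate the two measures with respect to the initial point and take the product on each fibre. This gives a measure $\pi$ on pairs of curves $(X,\tilde X)$ with equal Cauchy data, such that $\ddot X=E(t,X)$ and $\ddot{\tilde X}=\tilde E(t,\tilde X)$, and whose marginals at time $t$ are $f(t)$ and $\tilde f(t)$. Define
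\[
\Phi(t)=\pi\text{-}\operatorname{ess\,sup}|E(t,X(t))-\tilde E(t,\tilde X(t))|,\qquad D(t)=\int_0^t(t-s)\Phi(s)\,ds .
\]
The function $\Phi$ is bounded, and $|X(t)-\tilde X(t)|\le D(t)$ for $\pi$-almost every pair.

Suppose that $D(t)\le\delta=e^{-k}$ with $k$ good. H\"older's inequality with exponent $k$ gives, in the notation of Lemma \ref{comp},
\[
\cI_\delta[\rho]\le Ck\Theta(k),\qquad m\le C\Theta(k)\delta^3,
\]
and it bounds the last integral of that lemma by $C\tilde\Theta(k)r^{1-3/k}$. We take $r=\delta(\Theta(k)/\tilde\Theta(k))^{1/3}$. Then $r^{-3/k}\le e^4$, and therefore
\begin{equation}\label{force}
\Phi(t)\le Ce^{-k}\Lambda(k).
\end{equation}

\subsection{Final estimate}

The function $D$ is nondecreasing, $D(0)=\dot D(0)=0$ and $\ddot D=\Phi$. Multiply (\ref{force}) by $\dot D$ and integrate. As long as $D\le e^{-k}$ with $k$ good, we obtain $\dot D\le Ce^{-k}\Lambda(k)^{1/2}$. Thus $D$ needs a time at least $c\Lambda(k)^{-1/2}$ to cross $[e^{-k-1},e^{-k}]$. If $D(T)>0$, it crosses all these intervals for large $k$, which contradicts (\ref{good}). Hence $D\equiv0$ and $f=\tilde f$. \epf

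\section{Proof of Theorem \ref{main2}}

The scaling $f\mapsto Tf(t/T,x,Tv)$ reduces the proof to $T=1$.

\subsection{Choice of the parameters}

Fix $\alpha=10^{-3}$ and $N=12000$. For $n\ge0$ put
\[
p_n=(1+\alpha)^n,\qquad\ep_n=e^{-p_n},\qquad\kappa_n=\ep_n^{-\alpha},\qquad\ell_n=\ep_n\kappa_n^{-4}.
\]
Thus $\ep_{n+1}=\ep_n/\kappa_n$ and $\kappa_n^N=\ep_n^{-12}$. With $q=(1+\alpha)^{1/4}$, let
\[
\tau_n=\sum_{k\ge0}q^{-|n-k|}\big(p_k/\Theta(p_k)\big)^{1/2}.
\]
By (\ref{conv}) and the monotonicity of $\Theta$, $\sum\tau_n<\infty$. This is the only use of (\ref{conv}). Moreover $q^{-1}\le\tau_{n+1}/\tau_n\le q$, so that $\tau_n\ge\tau_0p_n^{-1/4}$. We set
\[
t_n=\sum_{k\ge n}\tau_k,\qquad I_n=[s_n,s_n']=[t_{n+1}+\tau_n/8,\ t_{n+1}+\tau_n/4],
\]
\[
\lambda_n=8N(4\log\kappa_n+\pi/2)/\tau_n,\qquad V_n^3=C_0\,p_n/\tau_n^2,
\]
where the constant $C_0$ is chosen in Section \ref{sbeam}. Then
\begin{equation}\label{V}
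V_n^3\le C_0\Theta(p_n),\qquad(1+\alpha)^{1/2}\le V_{n+1}^3/V_n^3\le(1+\alpha)^{3/2}.
\end{equation}

We use the ranks $n_0\le n\le J$, where $n_0$ is large and fixed, and $J$ will tend to infinity. Constants do not depend on $n$, $n_0$ or $J$. The symbol $o(1)$ refers to $n_0\to\infty$, uniformly in $n$ and $J$. In particular $t_{n_0}$ and $\eta:=\sum_{n\ge n_0}\ep_n^{1/4}$ are $o(1)$, while $p_n$, $\lambda_n$, $V_n$ and $1/\tau_n$ are at most $\kappa_n^{o(1)}$. We omit the index $n$ when no confusion can arise.

Here is the mechanism. During $I_n$, a \emph{beam} $\cB_n$ of speed $V_n$ crosses the $\ep_n$-neighbourhood of a moving point $c_n(t)$. It creates there a field with gradient $\lambda_n^2\sim p_nV_n^3$. This field keeps a small \emph{cloud} $\cC_n$ near $c_n$, and multiplies a displacement of the cloud by $\ep_n^{-12}$. At time $t_n$ the cloud passes by $\cC_{n-1}$ and hands the displacement over, at a cost of about $\ep_n^5$.

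\subsection{Reference paths}

Paths $c_n:[0,1]\to\R^3$ are \emph{admissible} if $|\ddot c_n|\le\eta$, if $c_{n_0}=\dot c_{n_0}=0$ at time $t_{n_0}$, and if for $n>n_0$
\begin{equation}\label{match}
c_n(t_n)=c_{n-1}(t_n)+\ep_ne_2,\qquad\dot c_n(t_n)=\dot c_{n-1}(t_n)-\tau_ne_3 .\end{equation}
Let $X$ be a curve with $|\ddot X|\le\eta$, and let $Y=X-c_m$. We say that $X$ is
\begin{itemize}
\item[-] \emph{slow of rank $m$} if $|Y(s_m)|+|\dot Y(s_m)|\le\ep_m$,
\item[-] \emph{fast of rank $m$} if $|Y(s)|\le3\ep_m$ and $|\dot Y(s)-V_me_2|\le V_m/10$ for some $s\in I_m$.
\end{itemize}
A fast curve satisfies, at all times,
\begin{equation}\label{fast}
|\dot Y-V_me_2|\le V_m/9,\qquad V_m|t-s|/2-3\ep_m\le|Y(t)|\le2V_m|t-s|+3\ep_m .
\end{equation}

\begin{lemme}\label{sep}
Let $X$ be slow or fast of rank $m\ne n$, and let $s_n-\ep_n^{1/2}\le t\le\min(s'_{n-1},t_{n_0})$. If $X$ is slow and $m=n-1$, assume also $t\le t_n-\tau_n/2$. Then
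\[
|X(t)-c_n(t)|\ge c\max(\tau_m,\tau_n)^2 .
\]
\end{lemme}

\pf Let ${\bf c}=c_k$ on $(t_{k+1},t_k]$. At $t_k$, its position jumps by $-\ep_ke_2$ and its velocity by $\tau_ke_3$. For $X$ slow we therefore have
\[
{\bf c}(t)-X(t)=\Sigma_me_3+O(\eta|t-s_m|^2+\ep_{\min(m,n)}),\qquad\Sigma_m=\sum\tau_k|t-t_k|,
\]
where the sum is over the $t_k$ between $s_m$ and $t$. Likewise
\begin{equation}\label{cn}
{\bf c}(t)-c_n(t)=\Sigma_ne_3+o(\tau_n^2),\qquad\Sigma_n=\tau_n(t-t_n)_+ .
\end{equation}
Since $|t-s_m|\ge c\max(\tau_m,\tau_n)$, it is enough to show $\Sigma_m-\Sigma_n\ge c|t-s_m|^2$. If $m>n$, this difference is $\sum_{k=n+1}^m\tau_k(t-t_k)$. If $m\le n-2$, then
\[
\Sigma_m\ge\sum_{k=m+1}^{n-1}\tau_k(t_k-t)\ge\tfrac34\tau_{n-1}^2\ge2\Sigma_n .
\]
In both cases we conclude by comparing the sum with an integral, consecutive $\tau_k$ being comparable. If $m=n-1$, then $\Sigma_n=0$ and $\Sigma_m\ge\tau_n^2/2$.

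Now let $X$ be fast. The second component of $\dot{\bf c}$ is at most $\eta$ in size, and that of $\dot X$ is at least $2$. With (\ref{cn}), this proves the claim when $|t-s|\ge\max(\tau_m,\tau_n)/100$. Otherwise $m=n-1$ and $t\ge t_n+\tau_n/10$. Then $X(t)-c_{n-1}(t)$ is within $3\ep_{n-1}$ of the set $\{|x_3|\le|x|/8\}$, whereas $c_{n-1}(t)-c_n(t)=\tau_n(t-t_n)e_3+o(\tau_n^2)$. \epf

\subsection{Beams and clouds}\label{sbeam}

\textsc{Profiles.} All of the following are fixed, smooth, and, except for $g$, nonnegative.
\begin{itemize}
\item[-] $\chi\le1$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.
\item[-] $\chi_0$ is supported in $[-1,1]$ and has integral $1$.
\item[-] $\chi_1$ equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.
\item[-] $\phi$ is supported in $B(e_2,1/10)\subset\R^3$, is even in the first variable, and has integral $1$.
\item[-] With $\theta=(20N)^{-7}$ and $d(x)=\dist(x,\frac12+\mathbb Z)$, the function $g$ is odd and $1$-periodic, $|g|\le1$, and $g'=1$ where $d\ge\theta$. We write $\hat g$ for a primitive of $g$, which is periodic.
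\item[-] $\psi\le1$ is $1$-periodic, equals $0$ where $d\le2\theta$, and equals $1$ where $d\ge3\theta$.
\end{itemize}
For a velocity $u$ write $\omega=u/|u|$, and let $\langle\cdot\rangle$ be the average over $\omega$ with respect to $\phi(u)du$. Let $P_\omega$ be the projection on $\omega^\perp$, and put $y_\omega=P_\omega y$ and $\xi=P_\omega e_1/|P_\omega e_1|^2$. Then $\xi_1=1$. By the symmetry of $\phi$, the matrix $Q=\langle\xi\otimes\xi\rangle$ satisfies $Q_{11}=1$ and $Q_{12}=Q_{13}=0$.

In the space of traceless symmetric matrices, let $\Pi_\omega$ be the orthogonal projection on those that annihilate $\omega$. The operator $\langle\Pi_\omega\rangle$ is invertible. Indeed, if $\langle|\Pi_\omega A|^2\rangle=0$, then $\Pi_\omega A=0$ for all $\omega$ by analyticity. So the quadratic form of $A$ is constant on every great circle, and $A=0$.

\medskip
\textsc{The target field.} Divide $I_n$ into $N$ equal \emph{cycles}, with endpoints $s^0<\dots<s^N$. Each cycle consists of three phases, of lengths $2\log\kappa/\lambda$, $\pi/(2\lambda)$ and $2\log\kappa/\lambda$. On them we set $h(t)=\lambda^2$, $-\lambda^2$ and $\lambda^2$ respectively. Let $\beta(t)=1$ during the last $2\lambda\kappa^{-3}$ units of time of each first phase, and $\beta(t)=0$ otherwise. Put $L=\kappa\ell/2$ and
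\[
M(t)=\operatorname{diag}\big(h(t),-h(t),\gamma V^3\big),\qquad W(y)=L\,\langle g(\xi\cdot y/L)\,\xi\rangle .
\]
We want the field near $c_n$, in the frame of $c_n$, to be $M(t)y+\beta(t)W(y)$.

The other ranks will contribute a gradient $H(t)$, which has to be compensated. So let $H$ be a function on $I_n$ with values in the traceless symmetric matrices, with $|H|\le1$ and $\Lip H\le1$. For $t\in I_n$ define
\begin{align*}
A(t)&=\langle\Pi_\omega\rangle^{-1}\big(M(t)-H(t)-\tfrac12\gamma V^3\langle P_\omega\rangle\big),\\
U(t,y,\omega)&=\tfrac12\,y\cdot(\Pi_\omega A(t))y\ \chi_1\Big(\frac{\log(\ep/|y_\omega|)}{\log\kappa}\Big)+\beta(t)L^2\hat g\Big(\frac{\xi\cdot y}L\Big)\chi\Big(\frac{\kappa|y_\omega|}\ep\Big),\\
F(t,y,u)&=\phi(u/V)\big[\chi(|y_\omega|/\ep)+\gamma V^{-3}\Delta_yU(t,y,\omega)\big].
\end{align*}
These functions depend on $y$ only through $y_\omega$, and $U=0$ for $|y_\omega|\ge\ep$. The quadratic form in $U$ is harmonic, so
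\[
|\Delta_yU|\le C(\lambda^2+V^3)/p+C .
\]
This gain of a factor $p$ is the essential point. Since $\lambda^2/p\le Cp/\tau^2$, we can fix $C_0$ so that $|\Delta_yU|\le V^3$ for $n_0$ large. Then $0\le F\le C$ and $|\nabla_yF|\le C/L$.

The density $\rho^*=\int F\,du$ is a superposition of straight tubes, and $\rho^*\le CV^3\min(1,\ep^2/|y|^2)$. The field of a tube is the planar field of its cross section. Hence, for $|y|\le\ep/\kappa$,
\begin{equation}\label{model}
\gamma K*\rho^*=\tfrac12\gamma V^3\langle P_\omega\rangle y+\langle\nabla_yU\rangle=(M-H)y+\beta W(y).
\end{equation}

\textsc{Coordinates.} For $t\in I_n$ we describe a point $(y,\dot y)\in\R^6$ by $\zeta=(a,b,w)\in\R\times\R\times\R^4$. Here
\[
a=y_1+\dot y_1/\lambda,\qquad b=y_1-\dot y_1/\lambda,
\]
and $w$ is obtained by transporting $(y_2,y_3,\dot y_2,\dot y_3)$ back to time $s_n$ with the equation $\ddot y=My$. This transport has determinant $1$, and it and its inverse have norm at most $\kappa^{o(1)}$. Indeed, $y_2$ oscillates except during the $N$ middle phases, each of which costs a factor $e^{\pi/2}$. The exponential growth of $y_3$ is at most $\exp(V^{3/2}\tau)=\exp\sqrt{C_0p}$.

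\medskip
\textsc{The populations.} Suppose we are given admissible paths, functions $H_n$ as above, and a continuous field $E$, Lipschitz in $x$, with $|E|\le\eta$. Let $X$ be the characteristic of $E$ through $(x,v)$ at time $t$. Let $Y=X-c_n$, and let $\zeta^j=(a^j,b^j,w^j)$ be the coordinates of $(Y,\dot Y)$ at time $s^j$. Define
\begin{align*}
f_n^{\cB}(t,x,v)&=\int_{I_n}S(s,Y(s),\dot Y(s))\,ds,\qquad S(s,y,u)=\frac{|u|}\ep\chi_0\Big(\frac{y\cdot\omega}\ep\Big)F(s,y,u),\\
f_n^{\cC}(t,x,v)&=\ep\,\chi(|\zeta^0|/\ell)\prod_{j=0}^{N-1}\psi(\kappa a^j/\ell).
\end{align*}
Both functions are nonnegative and constant along characteristics. The characteristics on which they are positive are the \emph{particles} of $\cB_n$ and $\cC_n$. They are respectively fast and slow of rank $n$. Note that $S\le CV/\ep$ and $\Lip_{y,u}S\le CV\kappa^3\ep^{-2}$.

\subsection{A self-consistent solution}

The \emph{core} of rank $n$ is the set $\Omega_n=\{(t,y):\dist(t,I_n)\le\ep_n^{1/2},\ |y|\le\ep_n^{1/2}\}$. Let $\mathcal X$ be the set of families $(c_n,H_n,E_n)_{n_0\le n\le J}$, where the $c_n$ are admissible, the $H_n$ are as above, and the $E_n$ are continuous on $[0,1]\times\R^3$ with
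\begin{equation}\label{class}
|E_n|\le\ep_n^{1/3},\qquad|E_n(t,y)-E_n(t,y')|\le\big(\ep_n^{1/3}+\kappa_n{\bf 1}_{\Omega_n}(t,y)\big)|y-y'|
\end{equation}
for all $t,y,y'$. It is a nonempty closed convex set, for the $C^1$ norm of $c_n$ and the uniform norms of $H_n$ and $E_n$. To such a family we associate $E(t,x)=\sum E_n(t,x-c_n(t))$. Then $|E|\le\eta$, and for all $x,x'$
\[
|E(t,x)-E(t,x')|\le\Gamma(t,x)|x-x'|,\qquad\Gamma=\sum_n\big(\ep_n^{1/3}+\kappa_n{\bf 1}_{\Omega_n}(t,x-c_n(t))\big).
\]
By Lemma \ref{sep}, a curve of rank $n$ avoids the cores of the other ranks. It spends a time at most $C\ep_n^{1/2}$ in its own core, except for a slow curve during $I_n$. Therefore
\begin{equation}\label{Gam}
\int_0^1\Gamma\,dt\le\eta\ \text{ along fast curves},\qquad\int_{[0,1]\setminus I_n}\Gamma\,dt\le\eta\ \text{ along slow ones}.
\end{equation}

\begin{lemme}\label{dens}
For every element of $\mathcal X$, the populations and their densities satisfy, with $y=x-c_n(t)$,
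\begin{gather*}
f_n^\cB\le C,\qquad\int f_n^\cB\le CV^4\ep^2,\qquad\Lip\rho_n^\cB\le\ep^{-3},\qquad\rho_n^\cB\le CV^3\min(1,\ep^2/|y|^2),\\
\int f_n^\cC\le C\ep^7,\qquad\rho_n^\cC\le C\ep,\qquad\Lip\rho_n^\cC\le e^{C\kappa}.
\end{gather*}
Moreover, for $\delta\le1/2$,
\begin{equation}\label{I}
\cI_\delta[\rho_n^\cB]\le CV^3\log\frac1\delta\times\begin{cases}\ep&\text{if }\dist(t,I_n)>\ep^{1/2}\text{ or }|y|\ge\ep^{1/2}/2,\\1&\text{otherwise.}\end{cases}
\end{equation}
\end{lemme}

\pf A fast curve stays in $\{|y|\le3\ep\}$ for a time at most $C\ep/V$, which gives $f^\cB\le C$. The masses are computed by Liouville's theorem. Velocities in the beam are at most $CV$, and those in the cloud are within $1$ of $\dot c_n$. Hence $\rho^\cB\le CV^3$ and $\rho^\cC\le C\ep$.

To bound $|f(t,z)-f(t,z')|$ for one of the populations, we may assume that $z$ lies on one of its particles. By (\ref{Gam}), the characteristics through $z$ and $z'$ stay within $C|z-z'|$ of each other for the beam, and within $e^{C\kappa}|z-z'|$ for the cloud. This gives the Lipschitz bounds.

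For the decay of $\rho^\cB$, fix $(t,y)$ with $|y|\ge C\ep$, where $C$ is large, and take a grid of times $\sigma_i$ with spacing $\ep/V$. By (\ref{fast}), each particle of the beam through $(t,y)$ satisfies $|Y(\sigma_i)|\le C\ep$ for some $i$ with $|\sigma_i-t|\ge c|y|/V$. If two of them have velocities $u,u'$ at time $t$, Lemma \ref{free} gives $|Y(\sigma_i)-Y'(\sigma_i)|\ge\frac12|\sigma_i-t||u-u'|$. So the velocities that correspond to one index $i$ form a set of diameter at most $C\ep/|\sigma_i-t|$. Summing the volumes,
\[
\rho^\cB\le CV^3\sum_{k\ge c|y|/\ep}k^{-3}\le CV^3\ep^2/|y|^2 .
\]

Finally, the part of $\rho^\cB$ in $\{|y|\ge\ep^{1/2}/4\}$ is at most $CV^3\ep$. The other part has mass at most $CV^3\ep^{5/2}$, and by (\ref{fast}) it vanishes if $\dist(t,I_n)>\ep^{1/2}$. This proves (\ref{I}). \epf

\begin{prop}\label{fix}
There is an element of $\mathcal X$ for which $f^J=\sum_n(f_n^\cB+f_n^\cC)$ solves (VP) with field $E$, the $c_n$ are characteristics of $E$, and
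\begin{equation}\label{err}
\int_{I_n}\ \sup_{|y|\le\ep/\kappa}\big|\nabla E(t,c_n(t)+y)-M(t)-\beta(t)\nabla W(y)\big|\,dt\le\ep^{1/3}.
\end{equation}
\end{prop}

\pf Given an element of $\mathcal X$, let $\rho_n=\rho_n^\cB+\rho_n^\cC$. We define a new family by
\[
\hat E_n(t,y)=\gamma K*\rho_n(t,c_n(t)+y),\qquad\hat H_n(t)=\gamma\sum_{m\ne n}\nabla K*\rho_m(t,c_n(t)),
\]
and by letting $\hat c_n$ be the admissible paths with acceleration $E(t,c_n(t))$.

We check that it belongs to $\mathcal X$. Lemma \ref{dens} gives $|\hat E_n|\le CV^3\ep$. Apply (\ref{grad}) with $\delta=\ep^4$ for the beam and $\delta=\ep e^{-C\kappa}$ for the cloud. We find $|\nabla\hat E_n|\le\kappa$ everywhere, and $|\nabla\hat E_n|\le C\kappa\ep$ in the first case of (\ref{I}). This gives (\ref{class}), except when $(t,y)\notin\Omega_n$ and $|y-y'|\ge\ep^{1/2}/2$. In that case we use the bound on $|\hat E_n|$.

For $t\in I_n$ and $m\ne n$, the density $\rho_m$ vanishes within distance $c\max(\tau_m,\tau_n)^2$ of $c_n(t)$. Its mass is at most $\ep_m$ and its particles have speed at most $CV_m$. So $\hat H_n$ is symmetric and traceless, and both $\hat H_n$ and its time derivative are $o(1)$. For the same reason, the field of the ranks $m\ne n$ has second derivatives $o(1)$ in $B(c_n(t),\ep_n)$.

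For fixed $J$, the fields $E$ are uniformly Lipschitz, so their characteristics depend continuously on the element of $\mathcal X$. The populations have uniformly bounded supports and values. Hence our map is continuous. Its image is relatively compact by Ascoli's theorem: the $\hat E_n$ are uniformly Lipschitz in $y$, decay uniformly, and are equicontinuous in $t$ by Lemma \ref{comp}. Schauder's theorem gives a fixed point, for which only (\ref{err}) remains to be proved.

The endpoints of $I_n$ and the jumps of $h$ and $\beta$ are $O(N)$ in number. The times within $\ep^{1/2}$ of them contribute at most $C\kappa\ep^{1/2}$ to (\ref{err}). Let $t$ be any other time in $I_n$, and let $|y|\le\ep^{3/4}$. We compare the integral defining $f_n^\cB$ at $(Y,\dot Y)(t)=(y,u)$ with the same integral along the line $y+(s-t)u$. The latter equals $F(t,y,u)+O(\ep^{3/4})$.

Only $|u|\le2V$ and $|s-t|\le\ep^{3/4}$ matter, and both integrands are supported in a set of times of length at most $C\ep/V$. Since $c_n$ is a characteristic, $|\ddot Y|\le2\kappa|Y|$. So the curve and the line differ by at most $C\kappa V\ep^{3/2}$ in phase space. By the Lipschitz bound on $S$, the two integrals differ by at most $CV\kappa^4\ep^{1/2}$. Hence
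\[
|\rho_n^\cB(t,c_n(t)+y)-\rho^*(t,y)|\le CV^4\kappa^4\ep^{1/2}.
\]
This also holds for $|y|\ge\ep^{3/4}$, where both terms are at most $CV^3\ep^2/|y|^2$. By (\ref{grad}) with $\delta=\ep^4$, the gradients of the fields of these two densities differ by at most $\ep^{0.4}$. The cloud contributes $O(\kappa\ep)$ to $\nabla E$, and the other ranks contribute $H_n+O(\ep)$. Now (\ref{err}) follows from (\ref{model}). \epf

From now on we work with this solution.

\subsection{Motion of a cloud}

\begin{lemme}\label{cloud}
(i) The particles of $\cC_n$ satisfy $|Y|+|\dot Y|\le\ep/(2\kappa)$ on $I_n$, and $|Y|+|\dot Y|\le\ep\kappa^{-3}$ outside $I_n$. When $\beta(t)=1$, we have $\nabla W=Q$ in $B(Y(t),\ep^2)$.

(ii) The mass of $\cC_n$ is at least $c\,\ep\ell^6$.

(iii) Every solution of the linear equation $\ddot y=(M+\beta Q)y$ satisfies
\[
\zeta^{j+1}=(\kappa a^j,0,0)+O(|\zeta^j|).
\]
Between two times of one cycle, its propagator has norm at most $\kappa^6$, whether each end is written in the variables $(y,\dot y)$ or $\zeta$.
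\end{lemme}

\pf Consider first $\ddot y=My$ over the cycle that begins at $s^j$. The first and third phases map $(a,b)$ to $(\kappa^2a,\kappa^{-2}b)$, and the second maps it to $(-b,a)$. So the whole cycle maps $(a,b)$ to $(-b,a)$, and the propagator from $s^j$ and its inverse have norm at most $\kappa^{2+o(1)}$.

For an equation $\ddot y=My+R$ we vary the constants. Let $(\bar a,\bar b,w)$ be the coordinates at time $s^j$ of the solution of $\ddot y=My$ that passes through $(y,\dot y)(t)$. During the first phase, with $s=t-s^j$,
\begin{equation}\label{var}
y_1=\tfrac12(e^{\lambda s}\bar a+e^{-\lambda s}\bar b),\qquad\dot{\bar a}=e^{-\lambda s}R_1/\lambda,\qquad\dot{\bar b}=-e^{\lambda s}R_1/\lambda .
\end{equation}
When $\beta=1$, we have $e^{\lambda s}=\kappa^2(1+O(\lambda^2\kappa^{-3}))$. At all times $|\dot w|\le\kappa^{o(1)}|(R_2,R_3)|$.

(i) Take any characteristic with $|\zeta^0|\le2\ell$. As long as $|(\bar a,\bar b,w)|\le10N\ell$, we have $|Y|+|\dot Y|\le\kappa^{2+o(1)}\ell\le\ep/(2\kappa)$. Since $W(0)=0$, (\ref{err}) shows that $R=\beta W(Y)$, up to an error which changes $(\bar a,\bar b,w)$ by at most $\kappa^5\ep^{1/3}\ell$. Now $|W_1|\le L$ and $|W|\le CL$. So over one cycle, $\bar b$ changes by at most $2\ell$, $\bar a$ by $O(\kappa^{-4}\ell)$, and $w$ by at most $\ell/\kappa$. The bound $|(\bar a,\bar b,w)|\le10N\ell$ therefore persists through the $N$ cycles.

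At both ends of $I_n$ we have $|Y|+|\dot Y|\le\kappa^{o(1)}\ell$. Lemma \ref{free} and (\ref{Gam}) extend this outside $I_n$. When $\beta=1$, (\ref{var}) gives $\xi\cdot Y/L=\kappa a^j/\ell+o(1)$, uniformly in $\omega$. For a particle of the cloud $d(\kappa a^j/\ell)\ge2\theta$, and hence $g'=1$ near this value. This proves (i).

(ii) The maps $\zeta^0\mapsto\zeta^j$ preserve volume. The set of $\zeta$ with $|\zeta|\le10N\ell$ and $\psi(\kappa a/\ell)<1$ has volume at most $7\theta(20N\ell)^6$. So the points of the ball $|\zeta^0|\le\ell$ at which some factor $\psi$ is less than $1$ fill a volume at most $7N\theta(20N\ell)^6<\ell^6$. The ball has volume greater than $5\ell^6$, and $f_n^\cC=\ep$ on the rest of it.

(iii) The first direction decouples from the other two, and $R_1=\beta y_1$. Integrating (\ref{var}) over a time $2\lambda\kappa^{-3}$, we see that $\bar b$ changes by $-\kappa a^j+o(|\zeta^j|)$, while $\bar a$ and $w$ change by $o(|\zeta^j|)$. At the end of the cycle $(a,b)=(-\bar b,\bar a)$. In the variables $(\bar a,\bar b,w)$ the propagators have norm at most $C\kappa$, which gives the last claim. \epf

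\subsection{Transmission of a displacement}

For a small \emph{seed} $D_J>0$, we define a second solution $\tilde f^J$ on $[s_J',1]$. Its datum at time $s_J'$ is $f^J(s'_J)$, with $\cC_J$ translated by $(D_Je_1,D_Je_1)$. As long as velocities have changed by less than $1$, each population of rank $m$ has density at most $CV_m^3$ and mass at most $\ep_m^{3/2}$. Hence $|\tilde E|\le C\sum V_m^2\ep_m^{1/2}\le\eta$. By smoothing and the classical local theory (see \cite{Re}), the solution exists up to time $1$ and has bounded density. It is transported by a volume preserving flow. By Lemma \ref{comp} and Osgood's lemma, its trajectories depend continuously on the seed, in the uniform norm.

Each particle $X$ of $f^J$ has a counterpart $\tilde X$ in $\tilde f^J$. We write $\Delta=\tilde X-X$, and call $|\Delta|+|\dot\Delta|$ the \emph{displacement}. Let $D_n$ be the infimum of $|\Delta(s_n')|$ over $\cC_n$. It is a continuous function of the seed.

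\begin{defi}
Property $(P_n)$ holds if, at time $s_n'$,
\begin{itemize}
\item[-] for one choice of sign, all particles of $\cC_n$ have $\pm\Delta$ and $\pm\dot\Delta$ in the cone $\{|z-z_1e_1|\le z_1/100\}$, with lengths in $[D_n,\kappa_nD_n]$,
\item[-] the particles of $\cB_n$ have displacement at most $\ep_n^{4.9}D_n$,
\item[-] all other particles have displacement at most $\ep_n^{5.1}D_n$.
\end{itemize}
\end{defi}

Property $(P_J)$ holds by construction.

\begin{prop}\label{trans}
Suppose that $(P_{n+1})$ holds and that $\ep_{n+1}^{10000}\le D_{n+1}\le\ep_{n+1}^{5000}$. Then $(P_n)$ holds, and
\[
\ep_n^{-6}D_{n+1}\le D_n\le\ep_n^{-8}D_{n+1}.
\]
\end{prop}

\pf Write $D=D_{n+1}$ and $\ep=\ep_n$. We split the particles into five groups: $\cC=\cC_n$, $\cB=\cB_n$, $\cC'=\cC_{n+1}$, $\cB'=\cB_{n+1}$, and the rest $\cR$. For a group $\mathcal P$ and $t\in[s'_{n+1},s_n']$, let $\delta_{\mathcal P}(t)$ be the largest displacement in $\mathcal P$ during $[s'_{n+1},t]$, or $\ep^6D$ if this is larger. Thus $\log(1/\delta_{\mathcal P})\le Cp$. We argue as long as all $\delta_{\mathcal P}\le\ep^{10}$. The estimates below give $\delta_{\mathcal P}\le\ep^{-9}D$, so this restriction is never reached.

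\medskip
\emph{Step 1: the difference of the fields.} We apply Lemma \ref{comp} to each population, at a point $\tilde X(t)$. By (\ref{I}) and Lemma \ref{dens}, a population of rank $m$ with displacement at most $\delta$ contributes at most $\ep_m^{0.3}p\,\delta$ to $|\tilde E-E|$. The only exception is that $\cB$ and $\cB'$ contribute up to $\kappa\delta$ when $X(t)$ is in their cores.

For $m=n,n+1$ we need a better bound for the clouds. By Lemma \ref{cloud}, both versions of $\cC_m$ lie in $B(c_m,\ep_m/2)$ and have density at most $C\ep_m^4$. So $\cC_m$ contributes at most
\begin{equation}\label{dip}
Cp\,\delta\,\ep_m^7\,(|\tilde X-c_m|+\ep_m)^{-3}.
\end{equation}
The relative position of the two clouds is governed by (\ref{match}) and Lemma \ref{cloud}. For $s'_{n+1}\le t\le s_n$, and particles $X$ of $\cC$ and $X'$ of $\cC'$,
\begin{equation}\label{rel}
X(t)-X'(t)=r(t)+o(|r(t)|),\qquad r(t)=-\ep_{n+1}e_2+\tau_{n+1}(t-t_{n+1})e_3 .
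\end{equation}
Over this time interval, $\int|r|^{-3}dt$ is comparable to $\tau_{n+1}^{-1}\ep_{n+1}^{-2}$.

\medskip
\emph{Step 2: the particles that are not being amplified.} Consider a particle outside $\cC$, or a particle of $\cC$ with $t\le s_n$. By (\ref{Gam}) and Lemma \ref{free}, its displacement at time $t$ is at most $C$ times the sum of its displacement at $s'_{n+1}$ and of $\int^t|\tilde E-E|(\tilde X)$. It spends a time at most $C\ep^{1/2}$ in the cores. By Step 1, the contributions to the integral are bounded as follows.
\begin{itemize}
\item[-] From $\cR$, $\cB$ and $\cB'$: $\ \eta p\int^t\delta_\cR+\ep^{1/4}(\delta_\cB+\delta_{\cB'})$.
\item[-] From $\cC'$: $\ k\,\delta_{\cC'}$. Here $k=\ep^3$ for a particle of $\cC'$. We have $k=\ep^{4.99}$ for $\cB'$ and $\cC$, by (\ref{fast}) and (\ref{rel}). We have $k=\ep^6$ for $\cB$ and $\cR$, by Lemma \ref{sep} at rank $n+1$.
\item[-] From $\cC$: $\ \ep^3\delta_\cC(\min(t,s_n))+k\,\delta_\cC(t)$, where the second term accounts for the times after $s_n$. Here $k=\ep^{4.99}$ for a particle of $\cB$, by (\ref{fast}). For the others $k=\ep^6$, by Lemma \ref{sep} at rank $n$.
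\end{itemize}
Put
\[
\nu(t)=\delta_\cR+\ep^{0.2}(\delta_\cB+\delta_{\cB'})+\ep^{5.15}\delta_{\cC'}+\ep\,\delta_\cC(\min(t,s_n)),\qquad\bar\nu(t)=\ep^{5.1}D+\ep^{5.19}\delta_\cC(t).
\]
Adding the five inequalities with these weights and using $(P_{n+1})$, we get
\[
\nu\le C\Big(\bar\nu+\ep^{0.04}\nu+\eta p\int^t\nu\Big).
\]
Since $e^{C\eta p}=\kappa^{o(1)}$, Gronwall's lemma gives the first of the following bounds. The other two follow by inserting it in the individual inequalities:
\begin{equation}\label{noise}
\nu\le\kappa^{o(1)}\bar\nu,\qquad\delta_\cB\le\kappa^{o(1)}(\bar\nu+\ep^{4.99}\delta_\cC),\qquad\delta_{\cB'}+\delta_{\cC'}\le\kappa^2D+\kappa^{o(1)}\bar\nu .
\end{equation}
For $t\le s_n$ we have $\delta_\cC\le\nu/\ep$, and so $\nu\le\kappa^{o(1)}\ep^{5.1}D$.

\medskip
\emph{Step 3: the encounter.} Let $t\le s_n$. Along a particle of $\cC'$, Step 2 gives $\int|\tilde E-E|\le\ep^2D$. By $(P_{n+1})$ and Lemma \ref{free}, its vector $\pm\Delta'(t)$ stays in the cone $\{|z-z_1e_1|\le z_1/50\}$, with $D/2\le|\Delta'(t)|\le3\kappa_{n+1}D$.

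Let $G(t)$ be the contribution of $\cC'$ to $(\tilde E-E)(\tilde X)$, for a particle $X$ of $\cC$. By (\ref{rel}) and Taylor's formula,
\[
G(t)=-\frac{\gamma}{4\pi|r|^3}\int\Big(I-3\frac{r\otimes r}{|r|^2}+o(1)\Big)\Delta'(t)\,df_{n+1}^\cC .
\]
The leading matrix has norm $2$, and it fixes $e_1$ because $r\perp e_1$. So there is a sign $\varsigma$, independent of $t$ and of the particle, such that $\varsigma G_1\ge\frac12|G|$. Also, $\int|G|\,dt$ is comparable to the number
\[
\mathsf P=\int_{s'_{n+1}}^{s_n}|r|^{-3}\int|\Delta'|\,df_{n+1}^\cC\,dt,
\]
which does not depend on the particle. The mass of $\cC'$ lies between $c\ep_{n+1}^{7.024}$ and $C\ep_{n+1}^7$. Hence $\ep^{5.03}D\le\mathsf P\le\ep^5D$.

The initial displacement of $X$, and the time integral of all other contributions to $|\tilde E-E|$, are at most $\ep^{5.09}D$. Lemma \ref{free} then gives, at time $s_n$,
\[
\varsigma\dot\Delta_1\ge c\,\mathsf P,\qquad\varsigma\Delta_1\ge-C\ep^{5.09}D,\qquad\delta_\cC\le C\mathsf P .
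\]
Let $\zeta^j=(a^j,b^j,w^j)$ now denote the coordinates of $(\Delta,\dot\Delta)(s^j)$. With $\sigma=c\,\mathsf P/\lambda$ for a small constant $c$, we have shown that
\begin{equation}\label{input}
\varsigma a^0\ge\sigma,\qquad|\zeta^0|+\delta_\cC(s_n)\le\kappa^{1/2}\sigma,\qquad\ep^{5.04}D\le\sigma\le\ep^5D .
\end{equation}

\emph{Step 4: the amplification.} Let $t\in I_n$ and let $X$ be a particle of $\cC$. By Step 1, Lemma \ref{sep} and (\ref{noise}),
\[
|\tilde E-E|(\tilde X)\le\eta p\,\delta_\cR+\kappa\delta_\cB+\ep^{1/4}\delta_{\cB'}+\ep^6\delta_{\cC'}+\ep^3\delta_\cC\le\ep^{0.05}\sigma+\ep^2\delta_\cC .
\]
Together with (\ref{err}) and Lemma \ref{cloud}(i), this gives
\[
|\ddot\Delta-(M+\beta Q)\Delta|\le e(t)|\Delta|+\ep^{0.05}\sigma+\ep^2\delta_\cC,\qquad\int_{I_n}e\le\ep^{1/3}.
\]
Put $m_j=(2\kappa)^j\kappa^{1/2}\sigma$. We claim that, throughout $\cC$,
\begin{equation}\label{ind}
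\varsigma a^j\ge(\kappa/2)^j\sigma,\qquad|\zeta^j|\le m_j,\qquad\delta_\cC(s^j)\le\kappa^6m_j .
\end{equation}
For $j=0$ this is (\ref{input}). Assume it for some $j<N$. Duhamel's formula and Lemma \ref{cloud}(iii) give $\delta_\cC(s^{j+1})\le C\kappa^6m_j$. The forcing then changes $\zeta^{j+1}$ by at most $C\kappa^{12}\ep^{0.05}m_j=o(m_j)$. Hence
\[
\zeta^{j+1}=(\kappa a^j,0,0)+O(m_j).
\]
Since $m_j=4^j\kappa^{1/2}(\kappa/2)^j\sigma$ and $N$ is fixed, (\ref{ind}) follows for $j+1$.

The last step also gives $|b^N|+|w^N|\le C\kappa^{-1/2}|a^N|$. At time $s_n'$ we therefore have
\[
\Delta=\tfrac12a^N(e_1+o(1)),\qquad\dot\Delta=\tfrac12\lambda a^N(e_1+o(1)).
\]
It follows that $\frac14(\kappa/2)^N\sigma\le D_n\le m_N$, and that the first item of $(P_n)$ holds. As $\kappa^N=\ep^{-12}$, (\ref{input}) gives $\ep^{-6}D\le D_n\le\ep^{-8}D$.

Finally $\delta_\cC(s_n')\le C\kappa^6m_{N-1}\le\kappa^6D_n$, so that $\bar\nu\le\ep^{5.18}D_n$. Then (\ref{noise}) yields $\delta_\cB\le\ep^{4.9}D_n$ and $\delta_\cR+\delta_{\cB'}+\delta_{\cC'}\le\ep^{5.1}D_n$. These are the other two items of $(P_n)$. \epf

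\subsection{Passage to the limit}

We first choose the seed. We claim that for each $n\in[n_0,J]$ there is a compact interval of seeds on which $(P_n)$ holds, and which $D_n$ maps onto $[\ep_n^{10000},\ep_n^{5000}]$. This is clear for $n=J$. Assume it for $n+1$. By Proposition \ref{trans}, $(P_n)$ holds on the corresponding interval. Moreover $D_n$ takes there a value at most $\ep_n^{-8}\ep_{n+1}^{10000}=\ep_n^{10002}$, and a value at least $\ep_n^{-6}\ep_{n+1}^{5000}=\ep_n^{4999}$. By continuity, a subinterval has the required property. We fix a seed in the interval obtained for $n=n_0$.

For this seed the two solutions are far apart. At time $s'_{n_0}$, consider the test function
\[
\varphi(x,v)=(v-\dot c_{n_0})\cdot e_1\ \chi\big(|(x-c_{n_0},v-\dot c_{n_0})|/\ep_{n_0}\big).
\]
In both solutions, the only particles in its support are those of $\cC_{n_0}$, and the cutoff equals $1$ on them. By $(P_{n_0})$ and Lemma \ref{cloud}(ii),
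\begin{equation}\label{gap}
\Big|\int\varphi\,(\tilde f^J-f^J)(s'_{n_0})\Big|\ge c\,\ep_{n_0}^{10001}\ell_{n_0}^6 .
\end{equation}
The right side, and the bounded Lipschitz norm of $\varphi$, are controlled independently of $J$.

We next collect uniform bounds. In both solutions, the populations of rank $n$ have mass at most $\ep_n$, are supported in $|x|+|v|\le CV_n$, and have density at most $CV_n^3$. The speeds in $\cB_n$ lie in $[V_n/2,2V_n]$, so by (\ref{V}) the beams have bounded overlap. Hence $f^J,\tilde f^J\le C$. For $p,m\ge1$, both solutions satisfy
\[
\|\rho(t)\|_{L^p}\le C\sum_nV_n^3e^{-p_n/p},\qquad\Big(\int|v|^mf(t)\Big)^{1/m}\le C\sum_nV_ne^{-p_n/m}.
\]
By (\ref{V}), the terms with $p_n\le p$ in the first sum add up to at most $C\Theta(p)$. For the other terms, $V_n^3\le C\Theta(p)(p_n/p)^{3/2}$. So the first sum is at most $C\Theta(p)$, and in the same way the second is at most $C\Theta(m)^{1/3}$.

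Extend $\tilde f^J$ to $[0,s_J']$ as a constant in time. The two families are uniformly tight, and uniformly Lipschitz in time for the bounded Lipschitz distance. Along a subsequence $J\to\infty$, they converge in this distance, uniformly on $[0,1]$, to limits $f$ and $\tilde f$. The densities are bounded in $L^1\cap L^4$, so the fields converge locally uniformly. Thus $f$ and $\tilde f$ are solutions, and they inherit the bounds above. Since $s_J'\to0$ and the seeds tend to $0$, we have $f(0)=\tilde f(0)$. By (\ref{gap}), $f(s'_{n_0})\ne\tilde f(s'_{n_0})$. Theorem \ref{main2} is proved. \epf

\textsc{Proof of Corollary \ref{cor}.} If (a) fails, Theorem \ref{main2} contradicts (b), (c) and (d). If (a) holds, Theorem \ref{main1} gives (b) and (c).

For (d), let $f$ be a bounded solution. Since $E$ is bounded, Theorem \ref{super} shows that velocities change by a bounded amount. Hence $(\int|v|^mf(t))^{1/m}\le C\Theta(m)^{1/3}$. The standard interpolation inequality
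\[
\|\rho\|_{L^{1+m/3}}\le C\|f\|_{L^\infty}^{m/(m+3)}\Big(\int|v|^mf\Big)^{3/(m+3)},
\]
in which $C$ does not depend on $m\ge1$, shows that $f$ is of class $\Theta(3p)$. This growth function also satisfies (a), so Theorem \ref{main1} applies. \epf

\end{document}
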